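\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\dom}{dom}

\title{Counting forests shows that graphs with large girth\\
are hard for Nullstellensatz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Romero and Tun\c{c}el proved that, for $k\geq 3$, a graph with chromatic number
$k+1$ and girth $g$ needs degree roughly $g/(4k)$ in any Nullstellensatz
certificate of its non-$k$-colorability. We give a one-page proof, which raises
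the bound to $(g-1)/k-1$. The dual certificate is a signed count of forests, and
it is verified by adding or deleting one edge. An appendix extends the argument
to a bound linear in $g$ that depends neither on $k$ nor on the chromatic number.
\end{abstract}

\section{Introduction}

Many combinatorial problems have compact formulations as systems of polynomial
equations $f_1=\dots=f_m=0$ over a field $\K$. By Hilbert's Nullstellensatz, such
a system is infeasible over the algebraic closure of $\K$ exactly when
\[
r_1f_1+\dots+r_mf_m=1
\]
for some polynomials $r_1,\dots,r_m$. These polynomials form a
\emph{Nullstellensatz certificate}, and its \emph{degree} is $\max_i\deg r_i$.
Searching for a certificate of a given degree is a problem of linear algebra, so
the least degree of a certificate governs the cost of detecting infeasibility in
this way.

De Loera, Lee, Malkin and Margulies \cite{DLMM} applied this method to
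\emph{graph coloring}. They expressed the $k$-colorability of a graph $G=(V,E)$
by Bayer's system \cite{Bayer}
\begin{equation}\label{BCOL}\tag{BCOL}
\begin{aligned}
p_u&:=x_u^k-1=0, & u&\in V,\\
q_{uv}&:=x_u^{k-1}+x_u^{k-2}x_v+\dots+x_v^{k-1}=0, & uv&\in E,
\end{aligned}
\end{equation}
and found that very small degrees sufficed in their experiments. Lauria and
Nordstr\"om \cite{LN} later constructed graphs that need degree linear in the
number of vertices. Romero and Tun\c{c}el then showed that large degree is forced
by a natural combinatorial property, namely large \emph{girth} (the length of a
shortest cycle).

\begin{theorem}[Romero and Tun\c{c}el \cite{RT}]\label{Thm:RT}
Let $k\geq 3$, and let $G$ have chromatic number $k+1$ and girth $g>4k$. If
$d\geq 0$ is an integer with $d+k-1<g/(4k)$, then \eqref{BCOL} has no
Nullstellensatz certificate of degree at most $d$.
\end{theorem}

The purpose of this article is to give a short and elementary proof of their
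theorem, in the following stronger form.

\begin{theorem}\label{Thm:Main}
Let $k\geq 3$, and let $G$ have chromatic number $\ell+1$ and finite girth $g$.
If $d\geq 0$ is an integer with
\begin{equation}\label{Eq:Main}
d<\frac{g-1}{\ell}-1,
\end{equation}
then \eqref{BCOL} has no Nullstellensatz certificate of degree at most $d$ over
any field.
\end{theorem}

Theorem~\ref{Thm:RT} follows by taking $\ell=k$. Indeed, its hypothesis gives
$k(d+1)+1\leq k(d+k-1)<g$, which implies \eqref{Eq:Main}.

To prove Theorem~\ref{Thm:Main}, we orient $G$ according to an optimal coloring.
To a monomial $x^\beta$ we assign the number of forests in $G$, counted with
signs, in which outdegree minus indegree equals $\beta$ modulo $k$. A forest of
this kind cannot contain a long path unless $x^\beta$ involves many variables.
So in low degree we may add or delete an edge without creating a cycle, and the
terms of each equation that we have to check cancel in pairs.

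\section{Notation and Preliminaries}

Graphs are finite and simple, $[n]:=\{1,\dots,n\}$, and $G[S]$ is the subgraph
induced by $S\subseteq V$. A \emph{forest of $G$} is a set $F\subseteq E$,
possibly empty, that contains no cycle. We fix $k\geq 3$, write $\Z_k$ for the
integers modulo $k$, and let $e_u$, for $u\in V$, be the unit vectors of
$\Z_k^V$.

We will exclude certificates by means of a linear functional, known as a
\emph{design} \cite{Buss} or a \emph{dual certificate}. For \eqref{BCOL} it takes
the following form, essentially as in \cite[Section~2]{RT}.

\begin{definition}
A \textbf{$d$-line} along an edge $uv\in E$ is a set
\[
L=\{\gamma+r(e_u-e_v): r\in\Z_k\},
\]
where $\gamma\in\Z_k^V$ has at most $d$ non-zero coordinates outside $\{u,v\}$.
Every member of $L$ then has this property too.
\end{definition}

\begin{lemma}\label{Lem:Dual}
Suppose that integers $\lambda_\beta$, for $\beta\in\Z_k^V$, satisfy
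\begin{equation}\label{Eq:Dual}
\lambda_0=1\qquad\text{and}\qquad
\sum_{\beta\in L}\lambda_\beta=0\quad\text{for every $d$-line $L$}.
\end{equation}
Then \eqref{BCOL} has no Nullstellensatz certificate of degree at most $d$ over
any field $\K$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the $\K$-linear functional on polynomials given by
$\Lambda(x^\alpha):=\lambda_{\alpha\bmod k}$. It vanishes on every multiple of
$p_u$. If $x^\alpha$ has degree at most $d$, then the exponents of the $k$ terms
of $x^\alpha q_{uv}$, reduced modulo $k$, form the $d$-line with
$\gamma=\alpha-e_v$. Hence $\Lambda(x^\alpha q_{uv})=0$. Applying $\Lambda$ to a
certificate of degree at most $d$ would give $0=1$.
\end{proof}

\section{Ideal Reduction and Related Work}

The proof in \cite{RT} follows the method of Alekhnovich and Razborov \cite{AR}.
It attaches an \emph{essential graph} to each monomial by a closure procedure,
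and shows that this graph is a forest. Its longest step proves that reducibility
of the monomial modulo the ideal of this forest is unaffected when the forest is
enlarged. Local dual certificates are then patched together.

The simplest earlier version of this argument that we know is due to Conneryd,
de Rezende, Nordstr\"om, Pang and Risse \cite{CdRNPR}, who adapted it to sparse
random graphs and to the stronger \emph{polynomial calculus} proof system.
Conneryd, Ghannane and Pang \cite{CGP} went on to extract integer-valued dual
solutions from it. These proofs also rely on a monomial order, a closure, a
reducibility lemma and a patching step. None of these is needed below, because
our dual certificate is given by a formula. On the other hand, our argument, like
Theorem~\ref{Thm:RT} itself, concerns Nullstellensatz certificates only.

We keep one important idea from \cite{RT}: ordering the vertices by color class
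makes all increasing paths short. Our second ingredient goes back to Alon and
Tarsi \cite{AT}, who read the coefficients of the \emph{graph polynomial}
$\prod_{uv\in E}(x_u-x_v)$ as signed counts of subgraphs of an oriented graph.
With exponents taken modulo $k$, these counts define the \emph{dual colorings} of
De Loera, Lee, Margulies and Onn \cite{DLMO}. Remark~\ref{Rem:AT} explains the
connection. Finally, relating monomials of low degree to edge sets with small
boundary is familiar from Grigoriev's lower bound for Tseitin formulas
\cite{Grigoriev}.

\section{Orientations and Boundaries of Forests}

Let $G$ be as in Theorem~\ref{Thm:Main}. Fix a proper coloring of $G$ with colors
$1,\dots,\ell+1$, and direct each edge towards its end of larger color. Then
every directed path has at most $\ell$ edges.

\begin{definition}
The \textbf{boundary} of a set $F\subseteq E$ is
\[
\partial F:=\sum_{(u\to v)\in F}(e_u-e_v)\in\Z_k^V .
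\]
Its coordinate at a vertex is the outdegree minus the indegree of that vertex in
$F$, modulo $k$.
\end{definition}

\begin{lemma}\label{Lem:Path}
If a forest $F$ contains a path $P$ with $m\geq 1$ edges and ends $u,v$, then
$\partial F$ has at least $m/\ell-1$ non-zero coordinates outside $\{u,v\}$.
\end{lemma}

\begin{proof}
Call an inner vertex of $P$ a \emph{turn} if its two edges on $P$ both enter it
or both leave it. The turns cut $P$ into directed paths, so there are at least
$m/\ell-1$ turns.

For a vertex $w$ of $P$, let $T_w$ be the vertex set of its component in
$(V,F\setminus P)$. Since $F$ is a forest, these sets are pairwise disjoint. The
only edges of $F$ with exactly one end in $T_w$ are therefore the edges of $P$ at
$w$. An edge with both ends in $T_w$ contributes nothing to the sum of
$\partial F$ over $T_w$. So, when $w$ is a turn,
\[
\sum_{z\in T_w}(\partial F)_z=\pm2,
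\]
and this is non-zero in $\Z_k$ because $k\geq 3$. Thus for each turn $w$, the
vector $\partial F$ has a non-zero coordinate in $T_w$, a set that contains
neither $u$ nor $v$.
\end{proof}

\section{Main Theorem}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
For $\beta\in\Z_k^V$, define
\begin{equation}\label{Eq:Lambda}
\lambda_\beta:=\sum_{\substack{F\text{ forest of }G\\ \partial F=\beta}}(-1)^{|F|}.
\end{equation}
We check \eqref{Eq:Dual}. A non-empty forest has a leaf, at which its boundary is
$\pm1$. Hence only the empty forest contributes to $\lambda_0$, and
$\lambda_0=1$.

Let $L$ be a $d$-line along $uv$, and let $\mathcal F$ be the family of forests
$F$ with $\partial F\in L$. For $F\in\mathcal F$, let $F'$ be obtained by
deleting $uv$ if $uv\in F$, and by adding $uv$ otherwise. Then
$\partial F'=\partial F\pm(e_u-e_v)\in L$. Moreover, $F'$ is a forest. If it were
not, $F$ would contain a path from $u$ to $v$ with at least $g-1$ edges. By
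Lemma~\ref{Lem:Path}, $\partial F$ would then have at least $(g-1)/\ell-1>d$
non-zero coordinates outside $\{u,v\}$, contrary to $\partial F\in L$.

Thus $F\mapsto F'$ is an involution of $\mathcal F$ that changes the parity of
$|F|$, and
\[
\sum_{\beta\in L}\lambda_\beta=\sum_{F\in\mathcal F}(-1)^{|F|}=0 .
\]
Lemma~\ref{Lem:Dual} completes the proof.
\end{proof}

\begin{example}
To see the cancellation, take $k=3$ and apply \eqref{Eq:Lambda} to the path
$1\to2\to3$. Its four forests assign the values $1,-1,-1,1$ to the monomials
$1$, $x_1x_2^2$, $x_2x_3^2$, $x_1x_3^2$. The polynomial
$x_1q_{23}=x_1x_2^2+x_1x_2x_3+x_1x_3^2$ receives $-1+0+1=0$, the forest $\{12\}$
cancelling against $\{12,23\}$.
\end{example}

\begin{remark}\label{Rem:AT}
If we summed over all $F\subseteq E$ in \eqref{Eq:Lambda}, we would obtain the
coefficients of $\prod_{u\to v}(1-x_ux_v^{k-1})$ modulo the polynomials $p_u$. Up
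to a sign and a monomial factor, this is the graph polynomial. Its coefficients
sum to zero on every line, but they all vanish when $G$ is not $k$-colorable
\cite{AT,DLMO}. Keeping only the forests makes the constant coefficient $1$, and
Lemma~\ref{Lem:Path} shows that the equations of low degree survive.
\end{remark}

\begin{remark}
The assumption $k\geq3$, which is also in force in \cite[Section~4]{RT}, is
necessary. For $k=2$, the alternating sum of the polynomials $q_{vw}=x_v+x_w$
around an odd cycle, starting at $u$, equals $2x_u$. Together with $p_u$, this
gives a certificate of degree one whenever $\K$ has characteristic other than
two.
\end{remark}

\section{Concluding Remarks}

The proof uses less than a bound on the degree. It shows that in every
certificate, the multiplier of some $q_{uv}$ has a monomial with at least
$(g-1)/\ell-1$ distinct variables other than $x_u$ and $x_v$.

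Theorem~\ref{Thm:Main} weakens as the chromatic number grows. Passing to a
subgraph of chromatic number $k+1$ does not help, since a graph may have
certificates of smaller degree than its subgraphs do. However, the coloring
served only to make long paths turn often, and a signed combination of local
colorings can do the same job. In Appendix~\ref{App} we use this to cover every
non-$k$-colorable graph, which is the generality stated in the abstract
of~\cite{RT}.

\begin{theorem}\label{Thm:All}
Let $k\geq3$, and let $G$ be any graph of finite girth $g$. If $d\geq0$ is an
integer with $14(d+1)\leq g$, then \eqref{BCOL} has no Nullstellensatz
certificate of degree at most $d$ over any field.
\end{theorem}

We leave two questions open.

\begin{problem}
Does a lower bound linear in $g$, with a constant independent of the chromatic
number, also hold for polynomial calculus?
\end{problem}

\begin{problem}
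Are there non-$3$-colorable graphs of arbitrarily large girth $g$ that have
Nullstellensatz certificates of degree $O(g)$?
\end{problem}

\appendix
\section{Proof of Theorem~\ref{Thm:All}}\label{App}

Nothing in this appendix is needed for Theorems~\ref{Thm:RT} and~\ref{Thm:Main}.
We build weights on local $6$-colorings by induction on the size of their
domains, in the spirit of the inductive construction of designs for the
pigeonhole principle \cite{BCEIP}. The inductive step is an instance of the
shelling technique of topological combinatorics (see \cite{Bjorner}), and we
prove it directly.

Let $H$ be a graph on a non-empty vertex set $S$. Let $\cP$ be the set of all
proper colorings $\rho:T\to[6]$ of the graphs $H[T]$ with $T\subsetneq S$. Call
$\nu:\cP\to\Z$ \emph{consistent} if
\[
\nu(\rho)=\sum_{\sigma\in\cP:\ \dom\sigma=T,\ \sigma\supseteq\rho}\nu(\sigma)
\qquad\text{whenever }\rho\in\cP\text{ and }\dom\rho\subseteq T\subsetneq S .
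\]
Each proper coloring $\kappa:S\to[6]$ of $H$ gives a consistent function
$\delta_\kappa$, equal to $1$ on the restrictions of $\kappa$ and to $0$
elsewhere.

\begin{lemma}\label{Lem:Ext}
If $H$ is bipartite and has maximum degree at most two, then every consistent
function is an integer combination of the functions $\delta_\kappa$.
\end{lemma}

\begin{proof}
Let color $c$ cost $c$ on one side of the bipartition and $7-c$ on the other. The
cost of a coloring is the sum of the costs at its vertices. Call a color
\emph{cheap} at a vertex if it costs at most $3$ there. No color is cheap at two
adjacent vertices, and the neighbors of a vertex cannot use all three of its
cheap colors.

Given $\rho\in\cP$, define $\bar\rho$ by giving each uncolored vertex its
cheapest color that $\rho$ does not use on its neighbors. The new colors are
cheap, so $\bar\rho$ is proper. It is therefore the unique cheapest proper
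coloring of $H$ that extends $\rho$.

Let $\nu\neq0$ be consistent, and choose $\kappa$ of largest cost in
$A(\nu):=\{\bar\rho:\nu(\rho)\neq0\}$. We show that $\nu$ is constant on
$C:=\{\rho\in\cP:\bar\rho=\kappa\}$. Let $\rho_0$ be the restriction of $\kappa$
to those vertices $v$ that can be given a cheaper color, with all other colors
fixed, so that the coloring stays proper. Every $\rho\in C$ extends $\rho_0$,
since $\kappa$ is its cheapest extension. In particular $\rho_0\in\cP$.

We also have $\bar\rho_0=\kappa$. Indeed, if $v\notin\dom\rho_0$, then
$\kappa(v)$ is the cheapest color that $\kappa$ does not use on the neighbors of
$v$, and so it is cheap at $v$. Each cheaper color appears on some neighbor $w$.
That color is not cheap at $w$, so $w\in\dom\rho_0$. Hence
$\bar\rho_0(v)=\kappa(v)$.

Now let $\rho\in C$. By consistency, $\nu(\rho_0)$ is the sum of $\nu(\sigma)$
over the extensions $\sigma\in\cP$ of $\rho_0$ to $\dom\rho$. If
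$\sigma\neq\rho$, then $\bar\sigma$ is an extension of $\rho_0$ other than
$\kappa$. It costs more than $\kappa$, so $\nu(\sigma)=0$. Thus
$\nu(\rho)=\nu(\rho_0)$.

The consistent function $\nu-\nu(\rho_0)\delta_\kappa$ therefore vanishes on $C$.
Outside $C$ it differs from $\nu$ only at restrictions $\rho$ of $\kappa$, and
for these $\bar\rho$ is cheaper than $\kappa$. So this subtraction removes
$\kappa$ from $A(\nu)$ and adds only cheaper colorings. After finitely many such
steps we reach the zero function.
\end{proof}

If $S\subseteq V$ and $|S|<g$, then $G[S]$ has no cycle. Let $H_S$ be the graph
on $S$ formed by the edges of $G[S]$ whose ends both have degree at most two in
$G[S]$.

\begin{lemma}\label{Lem:Mu}
There are integers $\mu(\rho)$, one for each map $\rho:S\to[6]$ with
$S\subseteq V$ and $|S|<g$, such that
\begin{enumerate}
\item[(i)] $\mu(\emptyset)=1$;
\item[(ii)] $\mu(\rho)=\sum_{\sigma:S\to[6],\ \sigma\supseteq\rho}\mu(\sigma)$
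whenever $\dom\rho\subseteq S$ and $|S|<g$;
\item[(iii)] $\mu(\rho)=0$ unless $\rho$ is a proper coloring of $H_{\dom\rho}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start from (i) and use induction on $|S|$. For $T\subsetneq S$ we have
$H_S[T]\subseteq H_T$, because deleting vertices does not raise degrees. So,
taking $H=H_S$, the values already defined for proper subsets of $S$ vanish
outside $\cP$ and form a consistent function on $\cP$. By Lemma~\ref{Lem:Ext},
this function equals $\sum_\kappa c_\kappa\delta_\kappa$ for some integers
$c_\kappa$. Put $\mu(\kappa):=c_\kappa$ for the proper colorings $\kappa$ of
$H_S$, and $\mu:=0$ on all other maps $S\to[6]$. Then (ii) and (iii) hold for
$S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:All}]
Take $V=[n]$, and let $V(F)$ be the set of ends of the edges in $F\subseteq E$.
Given a map $\rho$ into $[6]$ whose domain contains $V(F)$, direct each edge of
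$F$ towards its end of larger color, or towards its larger end if the two colors
agree. Write $\partial_\rho F$ for the resulting boundary, and define
\[
\lambda_\beta:=\sum_{F:\ |V(F)|<g}\ \
\sum_{\substack{\rho:V(F)\to[6]\\ \partial_\rho F=\beta}}(-1)^{|F|}\mu(\rho).
\]
Every $F$ in this sum is a forest, so $\lambda_0=\mu(\emptyset)=1$ as before.

\begin{claim}
Let $|V(F)|<g$ and $\rho:V(F)\to[6]$. If $\mu(\rho)\neq0$ and $\partial_\rho F$
has at most $d+2$ non-zero coordinates, then $|V(F)|\leq g-6$.
\end{claim}

\begin{proof}
We may assume $F\neq\emptyset$. Let $S:=V(F)$. Let $W$ consist of the vertices
where $\partial_\rho F$ is non-zero, together with the vertices of degree at
least three in $G[S]$. Each leaf of $G[S]$ is a leaf of $F$, so $\partial_\rho F$
is non-zero there. The acyclic graph $G[S]$ thus has at most $d+2$ leaves, and
hence at most $d$ vertices of degree at least three. This gives $|W|\leq2d+2$.

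A vertex of $S\setminus W$ has degree two both in $F$ and in $G[S]$. Since
$\pm2\neq0$ in $\Z_k$, one of its edges enters it and the other leaves it. So
$G[S]$ is a subdivision of an acyclic graph on $W$, and the vertices that
subdivide any one edge form a directed path in $H_S$. By (iii), $\rho$ strictly
increases along this path, which therefore has at most six vertices. It follows
that
\[
|S|\leq|W|+6(|W|-1)\leq14d+8\leq g-6. \qedhere
\]
\end{proof}

Let $L$ be a $d$-line along $uv$, and put $S_F:=V(F)\cup\{u,v\}$. Members of $L$
have at most $d+2$ non-zero coordinates. By the claim, only sets $F$ with
$|S_F|<g$ contribute to $\sum_{\beta\in L}\lambda_\beta$. Applying (ii) to each
of them gives
\[
\sum_{\beta\in L}\lambda_\beta=\sum_{F:\ |S_F|<g}\ \
\sum_{\substack{\sigma:S_F\to[6]\\ \partial_\sigma F\in L}}(-1)^{|F|}\mu(\sigma).
\]
Adding or deleting $uv$, with $\sigma$ fixed, preserves both $S_F$ and the
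condition $\partial_\sigma F\in L$, and it reverses the sign. Hence the sum is
zero, and Lemma~\ref{Lem:Dual} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AR} M.~Alekhnovich and A.~A. Razborov, \emph{Lower bounds for polynomial
calculus: non-binomial case}, Proc. Steklov Inst. Math., 242 (2003), pp.~18--35.

\bibitem{AT} N.~Alon and M.~Tarsi, \emph{Colorings and orientations of graphs},
Combinatorica, 12 (1992), pp.~125--134.

\bibitem{Bayer} D.~A. Bayer, \emph{The Division Algorithm and the Hilbert
Scheme}, PhD thesis, Harvard University, 1982.

\bibitem{BCEIP} P.~Beame, S.~Cook, J.~Edmonds, R.~Impagliazzo and T.~Pitassi,
\emph{The relative complexity of NP search problems}, J. Comput. System Sci., 57
(1998), pp.~3--19.

\bibitem{Bjorner} A.~Bj\"orner, \emph{Topological methods}, in Handbook of
Combinatorics, Elsevier, 1995, pp.~1819--1872.

\bibitem{Buss} S.~R. Buss, \emph{Lower bounds on Nullstellensatz proofs via
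designs}, in Proof Complexity and Feasible Arithmetics, AMS, 1998, pp.~59--71.

\bibitem{CdRNPR} J.~Conneryd, S.~F. de Rezende, J.~Nordstr\"om, S.~Pang and
K.~Risse, \emph{Graph colouring is hard on average for polynomial calculus and
Nullstellensatz}, FOCS 2023; full version arXiv:2503.17022.

\bibitem{CGP} J.~Conneryd, Y.~Ghannane and S.~Pang, \emph{Lower bounds for CSP
hierarchies through ideal reduction}, SODA 2026; arXiv:2511.17272.

\bibitem{DLMM} J.~A. De Loera, J.~Lee, P.~N. Malkin and S.~Margulies,
\emph{Hilbert's Nullstellensatz and an algorithm for proving combinatorial
infeasibility}, ISSAC 2008, pp.~197--206.

\bibitem{DLMO} J.~A. De Loera, J.~Lee, S.~Margulies and S.~Onn, \emph{Expressing
combinatorial problems by systems of polynomial equations and Hilbert's
Nullstellensatz}, Combin. Probab. Comput., 18 (2009), pp.~551--582;
arXiv:0706.0578.

\bibitem{Grigoriev} D.~Grigoriev, \emph{Tseitin's tautologies and lower bounds
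for Nullstellensatz proofs}, FOCS 1998, pp.~648--652.

\bibitem{LN} M.~Lauria and J.~Nordstr\"om, \emph{Graph colouring is hard for
algorithms based on Hilbert's Nullstellensatz and Gr\"obner bases}, CCC 2017;
arXiv:2306.00125.

\bibitem{RT} J.~Romero and L.~Tun\c{c}el, \emph{Graphs with large girth and
chromatic number are hard for Nullstellensatz}, arXiv:2212.05365, 2022.

\end{thebibliography}
\end{document}
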